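\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\dha}{d_{\mathrm{H}}}
\newcommand{\diso}{d_{\mathrm{H,iso}}}
\newcommand{\dir}[2]{{\uparrow_{#1}^{#2}}}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Isom}{Isom}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[Hausdorff and Gromov--Hausdorff distances between dense samples]{Hausdorff and Gromov--Hausdorff distances between dense samples are equivalent}
\author{Claude}
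\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a connected, closed Riemannian manifold and let $X,Y\subseteq M$.
We prove that once $X$ is dense enough, the Gromov--Hausdorff distance $\dgh(X,Y)$ agrees, up to a factor depending only on $M$, with the least Hausdorff distance between $Y$ and a congruent copy of $X$.
There is no additive error, so the equivalence persists at every scale below the spacing of the samples.
The same holds in every compact Alexandrov space without boundary.
In negative curvature, the factor for dense samples has an explicit, dimension-free bound that tends to the optimal value $3$ as the convexity radius grows.
We also give a polynomial-time constant-factor approximation of the Gromov--Hausdorff distance between a dense sample and an arbitrary finite metric space.
Our proofs rescale correspondences of small distortion to a Killing field, whose flow we then construct.
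\end{abstract}

\maketitle

\section{Introduction}

The Gromov--Hausdorff distance $\dgh(X,Y)$ compares two metric spaces by placing them, in the best possible way, inside a third.
If $X$ and $Y$ are samples of one space $M$, then a much simpler alternative is to stay inside $M$ and use
\[\diso(X,Y)=\inf_{g\in\Isom(M)}\dha(gX,Y),\]
where $\dha$ is the Hausdorff distance and $\Isom(M)$ is the isometry group.
One always has $\dgh\le\diso$.
This paper is about the reverse inequality.

Adams, Frick, Majhi, and McBride~\cite{AFMM} proved that $\dgh(X,M)\ge\frac12\dha(X,M)$ when $X$ is a dense enough subset of a closed Riemannian manifold $M$.
There are now versions for metric graphs~\cite{AMMVZ}, normed spaces~\cite{Jung}, and Euclidean submanifolds~\cite{BO}.
For two subsets, the bound in~\cite{AFMM} is
\begin{equation}\label{eq:old}
\dgh(X,Y)\ge\min\left\{\tfrac12\dha(X,M)-\dha(Y,M),\ \tfrac16\rho(M)-\tfrac23\dha(Y,M)\right\},
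\end{equation}
where $\rho(M)$ is the convexity radius.
This compares each sample with $M$ rather than with the other sample.
Like its refinements in~\cite{AFMM}, it says nothing when the two samples are equally dense.
The questions in~\cite[Section~9]{AFMM} ask for better bounds on $\diso$, and for results in spaces that are not closed manifolds.

We show that the two distances are equivalent.
Call $X\subseteq M$ \emph{$\delta$-dense} if $\dha(X,M)<\delta$, and write $\dis(R)$ for the distortion of a correspondence $R$.

\begin{theorem}\label{thm:manifold}
Let $M$ be a connected, closed Riemannian manifold.
There are constants $\delta,C>0$ such that for every $\delta$-dense $X\subseteq M$ and every $Y\subseteq M$,
\begin{enumerate}[(a)]
\item $\dgh(X,Y)\le\diso(X,Y)\le C\cdot\dgh(X,Y)$, and
\item for every correspondence $R$ between $X$ and $Y$, there is an isometry $g$ of $M$ with $d(gx,y)\le\frac C2\dis(R)$ for all $(x,y)\in R$.
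\end{enumerate}
\end{theorem}

The important case is when $\dgh(X,Y)$ is far smaller than the gaps in $X$ and $Y$.
In the extreme case $\dgh(X,Y)=0$, part (b) says that every distance-preserving map from a $\delta$-dense set into $M$ extends to an isometry of $M$.
So isometric dense subsets are congruent, whereas~\eqref{eq:old} only shows that their distances to $M$ agree within a factor of two.
When $\Isom(M)$ is finite, as it is for a generic metric, part (a) determines $\dgh(X,Y)$ up to a constant factor from finitely many Hausdorff distances.

The proof of Theorem~\ref{thm:manifold} is short (see Section~\ref{sec:manifold}).
The fundamental class used in~\cite{AFMM} does not notice motions that are small compared to the gaps in a sample, so we use a different obstruction.
Suppose that a sequence of correspondences moves points by much more than it distorts distances.
After rescaling, the motions converge to a Killing field.
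The flow of this field supplies isometries that fit the correspondences better than the best ones, which is absurd.

Smoothness turns out to be unnecessary.
Our most general result is for Alexandrov spaces, that is, finite-dimensional length spaces with curvature bounded below.
These include convex hypersurfaces, convex bodies, compact Riemannian orbifolds, and quotients of closed manifolds by compact groups of isometries.
Their singular points can be dense.

\begin{theorem}\label{thm:alexandrov}
Let $M$ be a compact Alexandrov space of dimension at least two.
\begin{enumerate}[(a)]
\item If $M$ has no boundary, then both conclusions of Theorem~\ref{thm:manifold} hold for $M$.
\item Whether or not $M$ has boundary, there is a constant $C$ such that every function $f\colon M\to M$ is uniformly within $\frac C2\dis(f)$ of an isometry, and such that $\dha(X,M)\le C\cdot\dgh(X,M)$ for every $X\subseteq M$.
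\end{enumerate}
\end{theorem}

Part (a) is false for a Euclidean ball, so the hypothesis on the boundary cannot be dropped.
The difficulty is that the limiting vector field is known only almost everywhere, and its trajectories might run into singular points.
We show that it is divergence-free, using the theorem of Bru\`e, Mondino, and Semola~\cite{BMS} that the metric measure boundary vanishes, and this allows us to integrate it.

The constants in Theorems~\ref{thm:manifold} and~\ref{thm:alexandrov} come from compactness arguments and are not explicit.
We next study the best constant for dense samples,
\[C_*(M)=\lim_{\delta\to0}\ \sup\left\{\frac{\diso(X,Y)}{\dgh(X,Y)}\ :\ X,Y\subseteq M\text{ are $\delta$-dense and }\dgh(X,Y)>0\right\}.\]

\begin{theorem}\label{thm:negative}
Let $M$ be a connected, closed Riemannian manifold of dimension at least two.
\begin{enumerate}[(a)]
\item If $\Isom(M)$ is finite, then $C_*(M)\ge3$.
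\item If all sectional curvatures of $M$ are at most $-\kappa<0$, then
\[3\le C_*(M)\le3\coth^2\left(\tfrac14\sqrt\kappa\,\rho(M)\right).\]
\end{enumerate}
\end{theorem}

In particular $C_*$ tends to $3$ along any sequence of closed hyperbolic manifolds whose convexity radii tend to infinity, whatever their dimensions.

In general it is NP-hard to approximate $\dgh$ within a factor less than $3$~\cite{AFNSW,Schmiedl}.
Constant-factor approximations are known for subsets of the line~\cite{MVW} and of the plane~\cite{Majhi}.
One of the tools behind Theorem~\ref{thm:alexandrov} gives such an approximation for dense samples in every dimension.
Let $\A(n,D,v)$ be the class of $n$-dimensional Alexandrov spaces with curvature at least $-1$, diameter at most $D$, and volume at least $v$.

\begin{theorem}\label{thm:algorithm}
For $n\ge2$ and $D,v>0$, there are constants $\delta,K>0$ and a polynomial-time algorithm with the following property.
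Given the distance matrices of a finite $\delta$-dense subset $X$ of some $M\in\A(n,D,v)$ and of an arbitrary finite metric space $Y$, it returns a correspondence $R$ with
\[\dgh(X,Y)\le\tfrac12\dis(R)\le K\cdot\dgh(X,Y).\]
For dense enough samples of a fixed connected, closed Riemannian manifold, $K$ can be taken to be any number greater than $5$.
\end{theorem}

The algorithm does not need to know $M$, and its constants are uniform over $\A(n,D,v)$.
By contrast, the constant in Theorem~\ref{thm:manifold} cannot be bounded in terms of dimension, curvature, diameter, and convexity radius.

\begin{theorem}\label{thm:large}
For every $n\ge2$, there are Riemannian metrics $h_k$ on the torus $T^n$ that converge smoothly to a flat metric and satisfy $C_*(T^n,h_k)\to\infty$.
\end{theorem}

The closest precedents for Theorem~\ref{thm:manifold} are Euclidean.
Hyers and Ulam~\cite{HU} proved that a surjective near-isometry of Hilbert space is linearly close to an isometry.
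Alestalo, Trotsenko, and V\"ais\"al\"a~\cite{ATV} proved a linear bound on thick subsets of $\R^n$ and a square-root bound on general bounded subsets, and M\'emoli~\cite{Memoli} used their work to compare $\dgh$ with $\diso$ in $\R^n$.
On the line one has $\diso\le\frac54\dgh$~\cite{MVW}.
On compact manifolds, Conti, Dolzmann, and M\"uller~\cite{CDM} proved a linear rigidity estimate for Sobolev self-maps in terms of their derivatives.
They too linearize and then correct by the flow of a Killing field.
Our correspondences may be defined on only finitely many points, and have no derivatives to estimate.

Section~\ref{sec:background} collects background and reduces Theorems~\ref{thm:manifold} and~\ref{thm:alexandrov} to a statement about sequences.
We prove Theorem~\ref{thm:manifold} in Section~\ref{sec:manifold} and Theorem~\ref{thm:negative} in Section~\ref{sec:negative}.
In Section~\ref{sec:landmarks} we show that a point of an Alexandrov space is stably determined by its distances to any dense set of landmarks.
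We use this to prove Theorem~\ref{thm:alexandrov} in Section~\ref{sec:alexandrov} and Theorem~\ref{thm:algorithm} in Section~\ref{sec:algorithm}.
Section~\ref{sec:large} proves Theorem~\ref{thm:large}, and Section~\ref{sec:conclusion} lists open questions.
The proofs of two lemmas are deferred to the appendices.

\section{Background and notation}\label{sec:background}

We refer to~\cite{BBI} for metric geometry, and to~\cite{AKP,BGP,OS} for Alexandrov spaces.
All subsets and relations are nonempty.
We write $B(x;r)$ for an open ball and $d_x$ for the function $d(x,\cdot)$.

\subsection*{Correspondences and distortion}
The \emph{distortion} of a relation $R\subseteq X\times Y$ between metric spaces is
\[\dis(R)=\sup_{(x,y),(x',y')\in R}\left|d(x,x')-d(y,y')\right|,\]
and the distortion of a function is that of its graph.
The \emph{domain} $\dom R$ is the projection of $R$ to $X$.
A \emph{correspondence} is a relation that projects onto both $X$ and $Y$.
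We have $\dgh(X,Y)=\frac12\inf_R\dis(R)$, with the infimum over all correspondences.

\subsection*{Distance to the isometries}
Let $M$ be a compact metric space.
Then $\Isom(M)$ is compact, and every map $M\to M$ that does not decrease distances is a surjective isometry~\cite[Section~1.6]{BBI}.
For a relation $R\subseteq M\times M$, set
\[\Delta(R)=\min_{g\in\Isom(M)}\ \sup_{(x,y)\in R}d(gx,y).\]
If $R$ is a correspondence between $X,Y\subseteq M$, then
\begin{equation}\label{eq:iso-delta}
\diso(X,Y)\le\Delta(R).
\end{equation}

\begin{lemma}\label{lem:soft}
If $\dha(\dom R_i,M)\to0$ and $\dis(R_i)\to0$, then $\Delta(R_i)\to0$.
\end{lemma}

\begin{proof}
Every subsequence has a further subsequence that converges, in the Hausdorff distance on $M\times M$, to a compact relation with domain $M$ and distortion zero.
This limit is the graph of an isometry $g$, and $\sup_{(x,y)\in R_i}d(gx,y)\to0$ along the subsequence.
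\end{proof}

Replacing $R$ by $\{(gx,y):(x,y)\in R\}$ changes none of $\dis(R)$, $\Delta(R)$, and $\dha(\dom R,M)$.
So we may always assume that the identity attains the minimum in $\Delta(R)$.
We call a sequence of relations $R_i$ \emph{normalized} if $\dha(\dom R_i,M)\to0$ and the numbers
\[t_i=\Delta(R_i)=\sup_{(x,y)\in R_i}d(x,y)\]
are positive and tend to zero.
We call it a \emph{flex} if, in addition, $\dis(R_i)=o(t_i)$.

\begin{lemma}\label{lem:flex}
If $M$ has no flex, then the conclusions of Theorem~\ref{thm:manifold} hold for $M$.
If $M$ has no flex with $\dom R_i=M$ for all $i$, then the conclusions of Theorem~\ref{thm:alexandrov}(b) hold for $M$.
\end{lemma}

\begin{proof}
By~\eqref{eq:iso-delta}, it suffices to prove an inequality $\Delta(R)\le\frac C2\dis(R)$ for all relations with $\delta$-dense domain in the first case, and with domain $M$ in the second.
If no constants work, then there are such relations $R_i$ with $\frac1i$-dense domains and $\Delta(R_i)>i\dis(R_i)$.
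Since $\Delta(R_i)\le\diam M$, we have $\dis(R_i)\to0$.
Lemma~\ref{lem:soft} gives $\Delta(R_i)\to0$, and normalizing produces a flex.
\end{proof}

\subsection*{Geodesics and strain}
A \emph{geodesic} $[xy]$ is a shortest path.
In a Riemannian manifold or an Alexandrov space, we write $\dir xy$ for the initial unit vector of a chosen geodesic $[xy]$, in the tangent cone $T_x$.
We set $\log_xy=d(x,y)\dir xy$.
A pair $(x,y)$ is \emph{simple} if $x\ne y$ and $[xy]$ is unique.
For a simple pair and vectors $v\in T_x$ and $w\in T_y$, the \emph{strain} is
\[\str(v,w)=\langle v,\dir xy\rangle+\langle w,\dir yx\rangle.\]
In a Riemannian manifold, if $y$ is not in the cut locus of $x$, then $d$ is smooth near $(x,y)$ and
\begin{equation}\label{eq:variation}
d(\exp_xtv,\exp_ytw)=d(x,y)-t\str(v,w)+O(t^2),
\end{equation}
locally uniformly in $v$ and $w$.
We write $\inj(M)$ for the injectivity radius, and recall that $2\rho(M)\le\inj(M)$.

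\subsection*{Alexandrov spaces}
After rescaling, a compact Alexandrov space $M$ of dimension $n\ge2$ belongs to some class $\A(n,D,v)$.
Each of these classes is compact in the Gromov--Hausdorff topology.
Let $\mu$ be $n$-dimensional Hausdorff measure, which has full support, and let $\omega_n$ be the volume of the unit ball in $\R^n$.
A point $x$ is \emph{regular} if $T_x$ is isometric to $\R^n$.
We use the following standard facts~\cite{AKP,BGP,OS}.

\begin{enumerate}[({A}1)]
\item Geodesics do not branch, so an interior point of a geodesic forms a simple pair with each endpoint.
Directions of geodesics are dense among the unit vectors of $T_x$.
Angles are lower semicontinuous under convergence of geodesics.
\item For any choice of geodesics,
\[d(q,y)\le d(q,x)-\langle\log_xy,\dir xq\rangle+O\big(d(x,y)^2\big),\]
uniformly while $d(q,x)$ is bounded away from zero.
If $(x,q)$ is simple, then equality holds with an error $o(d(x,y))$ as $y\to x$.
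\item Almost every point is regular, and for each $x$ the pair $(x,y)$ is simple for almost every $y$.
If $x$ is regular, then $\mu(B(x;r))=(1+o(1))\omega_nr^n$ as $r\to0$.
Moreover, for $r\le1$ the map $\log_x$ pushes $\mu|_{B(x;r)}$ forward to at most $1+a_nr^2$ times Lebesgue measure, where $a_n$ depends only on $n$.
\item Each regular point is the center of a ball $U$ with a $2$-bi-Lipschitz homeomorphism $\chi$ onto an open subset of $\R^n$.
If $M_i\to M$ in $\A(n,D,v)$, then $\chi$ can be chosen to be the limit of such charts $\chi_i$, defined on balls $U_i\subseteq M_i$ converging to $U$.
\end{enumerate}

We also need one deeper result.
It was conjectured by Kapovitch, Lytchak, and Petrunin~\cite{KLP}, and proved in~\cite[Theorem~1.2]{BMS}.

\begin{enumerate}[({A}1)]
\setcounter{enumi}{4}
\item If $M$ has no boundary, then its \emph{metric measure boundary} vanishes.
In particular,
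\[\int_M\left(1-\frac{\mu(B(x;r))}{\omega_nr^n}\right)d\mu(x)=o(r)\qquad\text{as }r\to0.\]
\end{enumerate}

\section{Two subsets of a manifold via Killing fields}\label{sec:manifold}

Let $M$ be a connected, closed Riemannian manifold.
We first record what a normalized sequence looks like after rescaling.

\begin{lemma}[Linearization]\label{lem:linear}
Let $R_i$ be a normalized sequence with $\dis(R_i)/t_i\to\sigma$.
Along a subsequence, the sets
\[S_i=\left\{t_i^{-1}\log_xy\ :\ (x,y)\in R_i\right\}\subseteq TM\]
converge in the Hausdorff distance to a compact set $S$ with the following properties.
\begin{enumerate}[(i)]
\item Every fiber $S_x=S\cap T_x$ is nonempty, and $\max_{v\in S}|v|=1$.
\item If $v\in S_x$, $w\in S_y$, and $0<d(x,y)<\inj(M)$, then $|\str(v,w)|\le\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $S_i$ lie in the unit disk bundle, which is compact, so a subsequence converges.
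Property (i) holds because the domains become dense and $\sup_{v\in S_i}|v|=1$.
For (ii), choose $v_i,w_i\in S_i$ converging to $v,w$, based at points $x_i,y_i$.
Then
\[\left|d(\exp_{x_i}t_iv_i,\exp_{y_i}t_iw_i)-d(x_i,y_i)\right|\le\dis(R_i).\]
Divide by $t_i$ and apply~\eqref{eq:variation}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
By Lemma~\ref{lem:flex}, we must show that $M$ has no flex.
Suppose $R_i$ is one, and let $S$ be given by Lemma~\ref{lem:linear}, with $\sigma=0$.

Fix $x\in M$.
Choose points $y_1,\dots,y_n$ within the injectivity radius of $x$ whose directions $\dir x{y_j}$ form a basis of $T_x$, and choose $w_j\in S_{y_j}$.
For $z$ near $x$, every $v\in S_z$ satisfies
\[\langle v,\dir z{y_j}\rangle=-\langle w_j,\dir{y_j}z\rangle\qquad\text{for }j=1,\dots,n.\]
This is an invertible linear system whose coefficients are smooth in $z$.
Hence $S$ is the graph of a smooth vector field $V$.
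By (ii), the function $\langle V,\gamma'\rangle$ is constant along every short geodesic $\gamma$.
Differentiating gives $\langle\nabla_\xi V,\xi\rangle=0$ for all $\xi\in TM$.
So $V$ is a Killing field, and its flow $\phi_t$ consists of isometries.

Since $S_i$ converges to the graph of $V$, we have $\log_xy=t_iV(x)+o(t_i)$ uniformly over $(x,y)\in R_i$.
We also have $\log_x\phi_{t_i}(x)=t_iV(x)+O(t_i^2)$.
Therefore
\[t_i=\Delta(R_i)\le\sup_{(x,y)\in R_i}d(\phi_{t_i}(x),y)=o(t_i),\]
which is a contradiction.
\end{proof}

\begin{remark}
The proof also applies to a smooth closed submanifold $M\subseteq\R^N$ with the restricted Euclidean distance, a setting raised in~\cite{AFMM} and studied in~\cite{BO}.
The vectors $(y-x)/t_i$ converge to tangent vectors, and (ii) becomes $\langle v-w,x-y\rangle=0$ for all $x,y\in M$.
As before, these equations define a smooth vector field, and they say that its flow preserves Euclidean distances.
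\end{remark}

\section{Explicit constants via negative curvature}\label{sec:negative}

We begin with a way to produce pairs of samples, which we will use again in Section~\ref{sec:large}.

\begin{lemma}\label{lem:examples}
Let $M$ be a connected, closed Riemannian manifold with $\Isom(M)$ finite.
For every $\delta>0$ there is a finite $\delta$-dense set $X$, all of whose pairs of distinct points are simple, with the following property.
For any vectors $V(x)\in T_x$, the sets $Y_t=\{\exp_xtV(x):x\in X\}$ are $\delta$-dense for small $t>0$, and they satisfy
\[\diso(X,Y_t)=t\max_{x\in X}|V(x)|\quad\text{and}\quad\dgh(X,Y_t)\le\tfrac t2\max_{x\ne y}\left|\str(V(x),V(y))\right|+O(t^2).\]
\end{lemma}

\begin{proof}
Choose the points of $X$ one at a time.
Avoid the cut loci and the orbits of the earlier points, and the fixed sets of the nontrivial isometries; these sets are closed and nowhere dense.
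Then $gX\ne X$ for each of the finitely many isometries $g\ne\mathrm{id}$.
For small $t$ it follows that $\diso(X,Y_t)=\dha(X,Y_t)=t\max|V|$.
The bound on $\dgh$ follows from~\eqref{eq:variation}.
\end{proof}

If $\delta$ is small and $V\neq0$, then $\dgh(X,Y_t)>0$ by Theorem~\ref{thm:manifold}, so these pairs count towards $C_*(M)$.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(a)]
Take $X$ as in Lemma~\ref{lem:examples}, a point $x_0\in X$, and a unit vector $\xi\in T_{x_0}$.
Let $V(x_0)=\frac32\xi$.
For the other points $x\in X$, let $V(x)$ be the parallel transport of $\frac12\xi$ along $[x_0x]$.
Then $\str(V(x_0),V(x))=\langle\xi,\dir{x_0}x\rangle$ has absolute value at most $1$.
The other strains are at most $\frac12+\frac12$ in absolute value.
So $\diso(X,Y_t)=\frac32t$ and $\dgh(X,Y_t)\le\frac12t+O(t^2)$.
Let $t\to0$ and then $\delta\to0$.
\end{proof}

Bochner's theorem says that a negatively curved closed manifold has no Killing fields, and hence has finitely many isometries.
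This gives the lower bound in part (b).
The upper bound is a quantitative form of Bochner's theorem, obtained from a single geodesic triangle.

\begin{proof}[Proof of Theorem~\ref{thm:negative}(b)]
Choose $\frac1i$-dense sets $X_i,Y_i$ whose ratios $\diso/\dgh$ tend to $C_*(M)$.
Choose correspondences $R_i$ between them with $\dis(R_i)\le(2+\frac1i)\dgh(X_i,Y_i)$.
By Lemma~\ref{lem:soft} we may assume that this sequence is normalized.
Since $\dis(R_i)\le2t_i$, we may also assume that $\dis(R_i)/t_i\to\sigma$.
Then $\sigma\cdot C_*(M)\le2$ by~\eqref{eq:iso-delta}.
So it suffices to prove, for each $0<r<\rho(M)$, that
\[\sigma\ge\tfrac23\tau,\qquad\text{where }\tau=\tanh^2\left(\tfrac14\sqrt\kappa\,r\right).\]

Define $\theta\in(0,\frac\pi4)$ by $\cot^2\theta=\cosh(\sqrt\kappa\,r)$.
Then
\begin{equation}\label{eq:theta}
\cos2\theta=\tanh^2\left(\tfrac12\sqrt\kappa\,r\right)=\frac{4\tau}{(1+\tau)^2}\quad\text{and}\quad2\sin\theta=\sqrt2\,\frac{1-\tau}{1+\tau}.
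\end{equation}
Let $S$ be given by Lemma~\ref{lem:linear}, and pick $v\in S_x$ with $|v|=1$.
Choose points $p,q$ at distance $r$ from $x$, in directions that make an angle $\theta$ with $v$ and an angle $2\theta$ with each other.
Since $2r<\inj(M)$, the triangle $xpq$ lifts to the universal cover.
Its comparison triangle in the plane of curvature $-\kappa$ is isosceles, with apex angle at least $2\theta$.
The base angles $\alpha$ of the comparison triangle therefore satisfy
\[\cot\alpha\ge\cosh(\sqrt\kappa\,r)\tan\theta=\cot\theta.\]
Hence the angles of $xpq$ at $p$ and at $q$ are at most $\theta$.

Pick $w\in S_p$ and $w'\in S_q$.
Property (ii) for $v$ and $w$ gives $\langle-w,\dir px\rangle\ge\cos\theta-\sigma$.
Since $|w|\le1$, for every $\lambda\ge0$ we get
\[\langle-w,\dir pq\rangle\ge\lambda\langle-w,\dir px\rangle-|\dir pq-\lambda\dir px|\ge\lambda(\cos\theta-\sigma)-\sqrt{1+\lambda^2-2\lambda\cos\theta}.\]
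The same bound holds for $\langle-w',\dir qp\rangle$.
By (ii) the sum of these two quantities is at most $\sigma$, so
\[(1+2\lambda)\sigma\ge2\lambda\cos\theta-2\sqrt{1+\lambda^2-2\lambda\cos\theta}.\]
If $\tau\le\frac12$, take $\lambda=2\cos\theta$.
By~\eqref{eq:theta} we get $\sigma\ge\frac25\cos2\theta\ge\frac{32}{45}\tau\ge\frac23\tau$.
If $\tau\ge\frac12$, take $\lambda=1$.
We get
\[\sigma\ge\tfrac23\left(\cos\theta-2\sin\tfrac\theta2\right)\ge\tfrac23(1-2\sin\theta)\ge\tfrac23\tau.\]
Here the middle inequality is equivalent to $1+\sin\frac\theta2\le2\cos\frac\theta2$, which holds since $\theta<\frac\pi4$, and the last one follows from~\eqref{eq:theta}.
\end{proof}

\section{Locating a point by its distances to landmarks}\label{sec:landmarks}

In Section~\ref{sec:manifold} we recovered a tangent vector from $n$ distance functions.
The following proposition is a substitute that remains valid near singular points.

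\begin{proposition}[Landmarks]\label{prop:landmarks}
For $n\ge2$ and $D,v>0$, there are constants $\delta_0,L>0$ such that for every $M\in\A(n,D,v)$ and every $\delta_0$-dense $P\subseteq M$,
\begin{equation}\label{eq:landmarks}
d(x,y)\le L\sup_{p\in P}\left|d(p,x)-d(p,y)\right|\qquad\text{for all }x,y\in M.
\end{equation}
For a fixed connected, closed Riemannian manifold, any $L>1$ works if $\delta_0$ is small enough.
\end{proposition}

The Riemannian statement is essentially due to Katz and Katz~\cite{KK}.
Bi-Lipschitz Euclidean embeddings of Alexandrov spaces, including embeddings by distance functions, are also known; see~\cite{AKP,Zolotov}.
We need arbitrary dense sets of landmarks and uniform constants, so we give a proof.
The idea is that if all landmarks were nearly equidistant from $x$ and $y$, then the Voronoi cells of $x$ and $y$ would each fill up the space.
Let $\mathbb B$ be the closed unit ball of $\R^n$.

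\begin{lemma}[Parametrizing a Voronoi cell]\label{lem:voronoi}
Let $x\ne y$ be regular points of $M\in\A(n,D,v)$, and let $\Lambda=4De^{8D}$.
There is a $\Lambda$-Lipschitz map $E\colon\mathbb B\to M$ such that
\begin{enumerate}[(i)]
\item for $\eta\ge0$, every $p$ with $d_x(p)-d_y(p)\le\eta\, d(x,y)$ is within $\Lambda\sqrt\eta$ of $E(\mathbb B)$, and
\item the interior of $E(\mathbb B)$ is contained in $\{d_x\le d_y\}$.
\end{enumerate}
\end{lemma}

We defer the proof to Appendix~\ref{app:voronoi}.

\begin{proof}[Proof of Proposition~\ref{prop:landmarks}]
Suppose the first statement fails.
Then there are $M_i\in\A(n,D,v)$, $\frac1i$-dense sets $P_i\subseteq M_i$, and points $x_i\ne y_i$ with
\[\sup_{p\in P_i}\left|d(p,x_i)-d(p,y_i)\right|<\tfrac1i\,d(x_i,y_i).\]
The inequality is strict, so we may take $x_i$ and $y_i$ to be regular.
Apply Lemma~\ref{lem:voronoi} to $(x_i,y_i)$ and to $(y_i,x_i)$ to get maps $E_i,E_i'\colon\mathbb B\to M_i$.
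By (i), their images become dense.
Along a subsequence, $M_i$ converges to some $M\in\A(n,D,v)$, and these maps converge to Lipschitz surjections $E,E'\colon\mathbb B\to M$.

Let $\chi\colon U\to\R^n$ and $\chi_i\colon U_i\to\R^n$ be charts as in (A4).
By Rademacher's theorem and the area formula, almost every $w\in\chi(U)$ has the following property: each preimage of $w$ under $\chi\circ E$ or $\chi\circ E'$ is an interior point of $\mathbb B$ at which that map has an invertible derivative.
Fix such a $w$, and a preimage $b$ of $w$ under $\chi\circ E$.
On the boundary of a small ball about $b$, the map $\chi\circ E$ has degree $\pm1$ around $w$.
The maps $\chi_i\circ E_i$ converge uniformly on that ball, so for large $i$ their images contain a neighborhood of $w$.
The same is true for $\chi_i\circ E_i'$.
Since $\chi_i$ is injective, $E_i(\mathbb B)\cap E_i'(\mathbb B)$ contains a nonempty open subset of $M_i$.
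By (ii), we have $d_{x_i}=d_{y_i}$ on this open set.

Take a point $z\ne x_i$ in this set, and a nearby point $z'\neq z$ on $[zx_i]$.
Then
\[d(z,z')+d(z',y_i)=d(z,z')+d(z',x_i)=d(z,x_i)=d(z,y_i).\]
So $[zz']$ extends to geodesics of equal length ending at $x_i$ and at $y_i$.
This contradicts (A1).

Now let $M$ be a fixed Riemannian manifold and $L>1$.
Suppose that~\eqref{eq:landmarks} fails for $\frac1i$-dense sets $P_i$ and points $x_i,y_i$.
Using a landmark near $x_i$ shows that $d(x_i,y_i)\to0$.
We may assume that $x_i\to x$ and $\dir{x_i}{y_i}\to\xi\in T_x$.
Choose $p_i\in P_i$ converging to $\exp_x(r\xi)$, where $0<r<\inj(M)$.
By~\eqref{eq:variation}, the ratio $|d(p_i,x_i)-d(p_i,y_i)|/d(x_i,y_i)$ tends to $1$, which is a contradiction.
\end{proof}

\section{Two subsets of an Alexandrov space via the metric measure boundary}\label{sec:alexandrov}

In an Alexandrov space we cannot take limits in a tangent bundle, so we measure small motions by their effect on distance functions.
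Fix positive numbers $t_i\to0$.
Let $x_i$ and $y_i$ be regular points converging to a regular point $x$.
We say that the pairs $(x_i,y_i)$ have \emph{velocity} $v\in T_x$ if
\[\frac{d(q_i,y_i)-d(q_i,x_i)}{t_i}\longrightarrow-\langle v,\dir xq\rangle\]
whenever $q_i\to q$ and $(x,q)$ is simple.

\begin{lemma}[Velocities]\label{lem:velocity}
If $d(x_i,y_i)\le3t_i$, then some subsequence has a velocity $v$, with $|v|\le3$.
\end{lemma}

We defer the proof to Appendix~\ref{app:velocity}.

\begin{proof}[Proof of Theorem~\ref{thm:alexandrov}]
Let $R_i$ be a flex.
Assume either that $M$ has no boundary, or that $\dom R_i=M$ for all $i$.
By Lemma~\ref{lem:flex}, it suffices to reach a contradiction in each case.

We first move everything slightly onto regular points.
Let $X_i$ be the set of regular points at distance less than $t_i/i$ from $\dom R_i$.
For $z\in X_i$, choose $(x,y)\in R_i$ with $d(z,x)<t_i/i$, and a regular point $f_i(z)$ with $d(f_i(z),y)<t_i/i$.
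Then $\dha(X_i,M)\to0$, and
\begin{equation}\label{eq:fi}
d(z,f_i(z))\le3t_i\quad\text{and}\quad\dis\big(R_i\cup\mathrm{graph}(f_i)\big)=o(t_i).
\end{equation}

\smallskip\noindent\textbf{Step 1: the limiting vector field.}
Let $\delta_0$ be given by Proposition~\ref{prop:landmarks}, and let $P$ be a finite $\delta_0$-dense set of regular points.
The map $\Phi=(d_p)_{p\in P}\colon M\to\R^P$ is a bi-Lipschitz embedding.
Let $\Omega$ be the set of regular points that form a simple pair with every $p\in P$; it has full measure by (A3).
For $x\in\Omega$, (A2) gives
\begin{equation}\label{eq:dPhi}
\Phi(y)=\Phi(x)+D_x\Phi(\log_xy)+o(d(x,y)),\qquad\text{where }D_x\Phi(v)=\big(-\langle v,\dir xp\rangle\big)_{p\in P}.
\end{equation}
The linear map $D_x\Phi$ is injective, since $\Phi$ is bi-Lipschitz and directions of geodesics are dense.

A \emph{velocity at $x$} will mean a velocity, along some subsequence, of pairs $(x_i,f_i(x_i))$ with $x_i\in X_i$ and $x_i\to x$.
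Suppose that $(x,y)$ is simple, and that $v$ and $w$ are velocities at $x$ and $y$ along a common subsequence.
Write
\begin{align*}
d(f_ix_i,f_iy_i)-d(x_i,y_i)&=\big[d(f_iy_i,f_ix_i)-d(f_iy_i,x_i)\big]+\big[d(x_i,f_iy_i)-d(x_i,y_i)\big].
\end{align*}
The left side is $o(t_i)$ by~\eqref{eq:fi}.
Dividing by $t_i$, we find that
\begin{equation}\label{eq:nostrain}
\str(v,w)=0.
\end{equation}

Using Lemma~\ref{lem:velocity}, pass to a subsequence along which each $p\in P$ has a velocity $v_p$.
By~\eqref{eq:nostrain}, every velocity $v$ at $x\in\Omega$ satisfies $D_x\Phi(v)=(\langle v_p,\dir px\rangle)_{p\in P}$.
So there is exactly one velocity at $x$.
We denote it by $V(x)$, and note that $|V(x)|\le3$.

For simple pairs $(x,q)$ with $x\in\Omega$, set $F(x,q)=\langle V(x),\dir xq\rangle$.
Lemma~\ref{lem:velocity} and the uniqueness of $V(x)$ imply that
\begin{equation}\label{eq:joint}
\frac{d(q',z)-d(q',f_i(z))}{t_i}\longrightarrow F(x,q)\qquad\text{as }i\to\infty\text{ and }(z,q')\to(x,q)\text{ with }z\in X_i.
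\end{equation}
Since this is a joint limit, $F$ is continuous on its domain, which has full measure in $M\times M$.
By~\eqref{eq:nostrain},
\begin{equation}\label{eq:skew}
F(x,y)=-F(y,x)\qquad\text{for all simple pairs }(x,y)\in\Omega\times\Omega.
\end{equation}
The function $W(x)=D_x\Phi(V(x))=(-F(x,p))_{p\in P}$ is bounded and continuous on $\Omega$.
For $x\in\Omega$,~\eqref{eq:joint} gives
\begin{equation}\label{eq:W}
\frac{\Phi(f_i(z))-\Phi(z)}{t_i}\longrightarrow W(x)\qquad\text{as }i\to\infty\text{ and }z\to x\text{ with }z\in X_i.
\end{equation}

\smallskip\noindent\textbf{Step 2: it suffices to integrate $V$.}
Suppose we can find isometries $\phi_s$ of $M$, for $0<s\le1$, such that for every $x\in\Omega$,
\begin{equation}\label{eq:goal}
\frac{\Phi(\phi_s(z))-\Phi(z)}{s}\longrightarrow W(x)\qquad\text{as }s\to0\text{ and }z\to x.
\end{equation}
Let $g_i=\phi_{t_i}$.
Choose a finite $\delta_0$-dense set $Q\subseteq\Omega$, and for each $q\in Q$ choose $q_i\in X_i$ converging to $q$.
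Comparing~\eqref{eq:W} with~\eqref{eq:goal} gives $d(g_iq_i,f_iq_i)=o(t_i)$.
By~\eqref{eq:fi}, uniformly over $(x,y)\in R_i$ we have
\[\left|d(g_iq_i,y)-d(g_iq_i,g_ix)\right|\le d(g_iq_i,f_iq_i)+\left|d(f_iq_i,y)-d(q_i,x)\right|=o(t_i).\]
For large $i$, the points $g_iq_i$ with $q\in Q$ form a $\delta_0$-dense set.
Proposition~\ref{prop:landmarks} then gives $d(g_ix,y)=o(t_i)$ uniformly over $R_i$.
This contradicts $\Delta(R_i)=t_i$.
It remains to construct the isometries $\phi_s$.

\smallskip\noindent\textbf{Step 3: the case $\dom R_i=M$.}
Here $X_i$ is the set of all regular points, so $f_i$ can be iterated, as in the classical construction of one-parameter subgroups.
Fix $s$ and let $k_i=\lfloor s/t_i\rfloor$.
The iterate $f_i^{k_i}$ has distortion at most $k_i\dis(f_i)$, which tends to zero.
By Lemma~\ref{lem:soft}, a subsequence of these iterates converges uniformly to an isometry, which we call $\phi_s$.

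Let $x\in\Omega$ and $\eta>0$.
Choose $r>0$ so that, for all large $i$, the quotient in~\eqref{eq:W} is within $\eta$ of $W(x)$ on $X_i\cap B(x;r)$.
If $z\in B(x;\frac r2)$ is regular and $s<\frac r6$, then the first $k_i$ iterates of $z$ stay in $B(x;r)$.
Summing along them and letting $i\to\infty$ gives $|\Phi(\phi_s(z))-\Phi(z)-sW(x)|\le\eta s$.
By continuity this holds for all $z\in B(x;\frac r2)$.
This proves~\eqref{eq:goal}, and hence part (b).

\smallskip\noindent\textbf{Step 4: $V$ is divergence-free.}
From now on we assume that $M$ has no boundary.
We claim that for every smooth compactly supported $\psi\colon\R^P\to\R$,
\begin{equation}\label{eq:div}
\int_M\nabla\psi(\Phi(x))\cdot W(x)\,d\mu(x)=0.
\end{equation}
Let $u=\psi\circ\Phi$, and consider
\[I_r=\int_M\int_{B(x;r)}\big(u(y)-u(x)\big)F(x,y)\,d\mu(y)\,d\mu(x).\]
By~\eqref{eq:skew}, exchanging $x$ and $y$ in the term containing $u(y)$ gives
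\[I_r=-2\int_Mu(x)\int_{B(x;r)}F(x,y)\,d\mu(y)\,d\mu(x).\]
Fix $x\in\Omega$ and $r\le1$.
By (A3), the pushforward of $\mu|_{B(x;r)}$ under $\log_x$ equals $1+a_nr^2$ times Lebesgue measure on the $r$-ball of $T_x$, minus a nonnegative measure of total mass
\[m_r(x)=(1+a_nr^2)\omega_nr^n-\mu(B(x;r)).\]
The function $\zeta\mapsto\langle V(x),\zeta/|\zeta|\rangle$ is odd, so its Lebesgue integral over that ball is zero.
Hence
\[\left|\int_{B(x;r)}F(x,y)\,d\mu(y)\right|\le3m_r(x).\]
By (A5) we have $\int_Mm_r\,d\mu=o(r^{n+1})$, and therefore $I_r=o(r^{n+1})$.

On the other hand, $m_r(x)=o(r^n)$ for each $x\in\Omega$ by (A3).
Write $\ell_x(\zeta)=\nabla\psi(\Phi(x))\cdot D_x\Phi(\zeta)$.
By~\eqref{eq:dPhi},
\[\frac1{r^{n+1}}\int_{B(x;r)}\big(u(y)-u(x)\big)F(x,y)\,d\mu(y)\longrightarrow\int_{|\zeta|<1}\ell_x(\zeta)\left\langle V(x),\tfrac\zeta{|\zeta|}\right\rangle d\zeta=\frac{\omega_n}{n+1}\,\ell_x(V(x)).\]
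The left side is bounded uniformly in $x$ and $r$, since $u$ is Lipschitz.
Dominated convergence now gives~\eqref{eq:div}.

\smallskip\noindent\textbf{Step 5: the flow of $V$.}
We use the stationary case of Ambrosio's superposition principle~\cite[Theorem~8.2.1]{AGS}, which says the following.
Let $w$ be a bounded Borel vector field and $\nu$ a probability measure on a Euclidean space, with $\int\nabla\psi\cdot w\,d\nu=0$ for all test functions $\psi$.
Then there is a probability measure on the absolutely continuous solutions of $c'(s)=w(c(s))$, $0\le s\le1$, under which $c(s)$ has law $\nu$ for every $s$.

Apply this to $\nu=\Phi_*\mu/\mu(M)$ and to $w=W\circ\Phi^{-1}$, extended by zero outside $\Phi(\Omega)$.
Almost every solution stays in the closed set $\Phi(M)$.
Pulling back by $\Phi$, we get a probability measure $\Pi$ on uniformly Lipschitz curves $c\colon[0,1]\to M$.
Each $c(s)$ has law $\mu/\mu(M)$, and almost every curve satisfies
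\begin{equation}\label{eq:ode}
c(s)\in\Omega\quad\text{and}\quad(\Phi\circ c)'(s)=W(c(s))\qquad\text{for almost every }s.
\end{equation}
At such a time $s$, write $x=c(s)$.
Then~\eqref{eq:dPhi} and the injectivity of $D_x\Phi$ give $\log_xc(s+h)=hV(x)+o(h)$.

By Fubini's theorem, for $\Pi\otimes\Pi$-almost every pair $(c,\tilde c)$ and almost every $s$, both curves satisfy~\eqref{eq:ode} at time $s$ and the pair $(x,y)=(c(s),\tilde c(s))$ is simple.
Apply (A2) at $x$ and at $y$, with $q$ the midpoint of $[xy]$.
Together with the triangle inequality and~\eqref{eq:skew}, this gives
\[d(c(s+h),\tilde c(s+h))\le d(x,y)-h\big(F(x,y)+F(y,x)\big)+o(|h|)=d(x,y)+o(|h|)\]
for both signs of $h$.
So the Lipschitz function $s\mapsto d(c(s),\tilde c(s))$ has derivative zero almost everywhere, and is constant.
By continuity, it is constant for all $c$ and $\tilde c$ in the support of $\Pi$.

This support is compact by the Arzel\`a--Ascoli theorem.
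The starting points of its curves form a closed set of full measure, which must be $M$.
Hence each $z\in M$ is the starting point of exactly one curve $c_z$ in the support.
The maps $\phi_s(z)=c_z(s)$ preserve distances, so they are isometries.
For almost every $z$ the curve $c_z$ satisfies~\eqref{eq:ode}, and so
\[\Phi(\phi_s(z))-\Phi(z)=\int_0^sW(c_z(s'))\,ds'.\]
The curves are uniformly Lipschitz and $W$ is continuous on $\Omega$, so~\eqref{eq:goal} holds as $z\to x$ through such points.
Since they are dense and each $\phi_s$ is continuous,~\eqref{eq:goal} holds in general.
This proves part (a).
\end{proof}

\section{Approximating the Gromov--Hausdorff distance in polynomial time}\label{sec:algorithm}

The algorithm guesses the partners of a bounded number of landmarks, and then matches the remaining points by their distances to them.
Guessing the partners of a few points is also the first step of Majhi's planar algorithm~\cite{Majhi}.

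\begin{proof}[Proof of Theorem~\ref{thm:algorithm}]
Let $\delta_0$ and $L$ be given by Proposition~\ref{prop:landmarks}, and let $\delta=\delta_0/2$.
Greedily choose a maximal $\delta$-separated set $P\subseteq X$.
Then $P$ is $\delta_0$-dense in $M$, and the Bishop--Gromov inequality bounds $|P|$ by a constant $k=k(n,D,\delta)$.
For each function $h\colon P\to Y$, define the cost
\[c_h(x,y)=\max_{p\in P}\left|d(x,p)-d(y,h(p))\right|.\]
Let $R_h$ match each $x\in X$ with a cheapest $y\in Y$, and each $y\in Y$ with a cheapest $x\in X$.
Return a correspondence $R_h$ of least distortion.
This takes $O\big(|Y|^k(|X|+|Y|)^2\big)$ arithmetic operations.

Let $R^*$ be an optimal correspondence, and let $\varepsilon=\dis(R^*)=2\dgh(X,Y)$.
Choose $h$ with $(p,h(p))\in R^*$ for all $p\in P$.
Then $c_h\le\varepsilon$ on $R^*$, and hence also on $R_h$.
Given $(x,y)\in R_h$, choose $x^*$ with $(x^*,y)\in R^*$.
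We have $|d(x,p)-d(x^*,p)|\le2\varepsilon$ for all $p\in P$, so $d(x,x^*)\le2L\varepsilon$ by~\eqref{eq:landmarks}.
Therefore $\dis(R_h)\le(1+4L)\varepsilon$, and we may take $K=1+4L$.
For a fixed Riemannian manifold, $L$ can be any number greater than $1$.
\end{proof}

\section{The constant can be arbitrarily large}\label{sec:large}

A manifold can have vector fields that are almost Killing without having any Killing fields.
Such fields move samples at almost no cost in distortion.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Metrics with trivial isometry group are dense in the smooth topology~\cite{Ebin}.
Choose such metrics $h_k$ converging to a flat metric, and let $V$ be a parallel unit vector field of the flat metric.
The Lie derivatives $\mathcal L_Vh_k$ tend to zero uniformly.
Along a unit-speed geodesic $\gamma$ of $h_k$, the derivative of $\langle V,\gamma'\rangle$ is $\frac12(\mathcal L_Vh_k)(\gamma',\gamma')$.
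The diameters are bounded, so there are positive numbers $\sigma_k\to0$ with $|\str(V(x),V(y))|\le\sigma_k$ for all simple pairs in $(T^n,h_k)$.
For large $k$ we have $|V|\ge\frac12$ everywhere, and Lemma~\ref{lem:examples} gives $C_*(T^n,h_k)\ge1/\sigma_k$.
\end{proof}

\begin{remark}
Neither hypothesis in Theorem~\ref{thm:alexandrov}(a) can be omitted.
In a flat square torus, two short segments of equal length are isometric but usually not congruent, so some density is needed.
In a closed Euclidean unit ball, let $X$ be the concentric ball of radius $1-\eta$, and let $Y$ be a translate of $X$ by $\eta$.
Both sets are arbitrarily dense as $\eta\to0$, yet $\dgh(X,Y)=0$ and $\diso(X,Y)=\eta$.
\end{remark}

\section{Conclusion and open questions}\label{sec:conclusion}

For dense samples of a closed manifold, or of a compact Alexandrov space without boundary, the infimum over all ambient spaces in the Gromov--Hausdorff distance gains only a constant factor over the isometries of the given space.
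Our arguments do not say how dense the samples must be.
When one of the two sets is the whole manifold, the explicit bounds of~\cite{AFMM} remain the ones to use.
We end with some questions.

\begin{question}
Theorem~\ref{thm:large} shows that almost-Killing fields force $C_*(M)$ to be large.
Can $C_*(M)$ and the threshold $\delta$ be estimated from bounds on the geometry of $M$ together with the first nonzero eigenvalue of the quadratic form $V\mapsto\int|\mathcal L_Vh|^2$, where $h$ is the metric?
\end{question}

\begin{question}
What is $C_*(S^n)$?
Is there a closed hyperbolic manifold with $C_*(M)=3$?
\end{question}

\begin{question}
Does Theorem~\ref{thm:alexandrov}(a) hold for compact noncollapsed Ricci limit spaces without boundary?
The theorem behind (A5) applies to them, but our proofs of Proposition~\ref{prop:landmarks} and Lemma~\ref{lem:velocity} do not.
\end{question}

\begin{question}
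What is the best approximation factor achievable in polynomial time for dense samples of a fixed manifold?
Theorem~\ref{thm:algorithm} achieves every factor greater than $5$.
\end{question}

\appendix

\section{Proof of the Voronoi cell lemma}\label{app:voronoi}

The map in Lemma~\ref{lem:voronoi} is a two-point version of the gradient exponential map of Perelman and Petrunin, and the proof of (ii) follows the usual argument that gradient curves cannot merge into the interior of a geodesic.
We recall what we need about gradient flows; see~\cite{AKP,Petrunin}.

A function $\psi$ is \emph{$\lambda$-concave} along a unit-speed geodesic $\gamma$ if $\psi(\gamma(s))-\frac\lambda2s^2$ is concave.
In curvature at least $-1$, the function $\frac12d_x^2$ is $(1+r)$-concave along geodesics in $\{d_x\le r\}$, since $r\coth r\le1+r$.
A Lipschitz function $\psi$ on $M$ that is $\lambda$-concave along all geodesics has a gradient at each point, and a gradient flow $G_s$ for $s\ge0$.
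Its gradient curves have speed $|\nabla\psi|$, and $\psi$ increases along them at the rate $|\nabla\psi|^2$.
Suppose that $\alpha$ and $\beta$ are gradient curves of $\psi$ and $\tilde\psi$, and that both functions are $\lambda(s)$-concave along a geodesic from $\alpha(s)$ to $\beta(s)$.
The first variation inequality at the two ends of this geodesic gives, for almost every $s$,
\begin{equation}\label{eq:evi}
\frac d{ds}\,\tfrac12d(\alpha,\beta)^2\le\lambda(s)\,d(\alpha,\beta)^2+(\psi-\tilde\psi)(\alpha)+(\tilde\psi-\psi)(\beta).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:voronoi}]
Let $\ell=d(x,y)$, let $\psi=\frac12\min\{d_x,d_y\}^2$, and let $\tilde\psi=\frac12d_x^2$.
Both functions are $(1+r)$-concave along geodesics in $\{d_x\le r\}$, for every $r$.
Let $G_s$ be the gradient flow of $\psi$.
It fixes $x$ and $y$.
Since $|\nabla\psi|\le d_x$, we have $d_x(G_sz)\le e^sd_x(z)$.

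By (A4), for some $r<\ell/8$ there is a $4r$-Lipschitz map $j\colon\mathbb B\to M$ with
\[\{d_x\le r\}\subseteq j(\mathbb B)\subseteq\{d_x\le4r\}.\]
Define $s_1$ by $re^{s_1}=D$, and let $E=G_{s_1}\circ j$.
At time $s$, the gradient curves starting in $j(\mathbb B)$ lie in $\{d_x\le4re^s\}$, and geodesics between points of this set lie in $\{d_x\le8re^s\}$.
So we may take $\lambda(s)=1+8re^s$, which satisfies $\int_0^{s_1}(\lambda-1)\,ds\le8D$.
Applying~\eqref{eq:evi} to two gradient curves of $\psi$ shows that $E$ is Lipschitz with constant $4re^{s_1+8D}=\Lambda$.

For (i) we may assume $p\ne x$.
Let $\beta(s)$ be the point of $[xp]$ at distance $b(s)=e^{s-s_1}d(x,p)\le re^s$ from $x$.
This is a gradient curve of $\tilde\psi$ with $\beta(0)\in j(\mathbb B)$ and $\beta(s_1)=p$.
Let $\alpha(s)=G_s(\beta(0))$.
The function $d_x-d_y$ is nondecreasing along $[xp]$, so it is at most $\eta\ell$ on $\beta$.
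It is at most zero while $b\le\ell/2$.
Hence
\[(\psi-\tilde\psi)(\alpha)\le0\quad\text{and}\quad(\tilde\psi-\psi)(\beta)\le\eta\ell\,b\,\mathbf 1_{b\ge\ell/2}.\]
By~\eqref{eq:evi}, the function $u=d(\alpha,\beta)^2/b^2$ satisfies $u(0)=0$ and
\[u'\le2(\lambda-1)u+2\eta\ell\,b^{-1}\mathbf 1_{b\ge\ell/2}.\]
Since $b'=b$, the last term has integral at most $4\eta$.
Gr\"onwall's inequality gives $u(s_1)\le4\eta e^{16D}$.
So the point $\alpha(s_1)\in E(\mathbb B)$ is within $2De^{8D}\sqrt\eta$ of $p$.

For (ii), suppose that the interior of $E(\mathbb B)$ meets the open set $\{d_y<d_x\}$.
Then it contains a point $q'\ne y$ of that set, and any geodesic $[yq']$ lies entirely in $\{d_y<d_x\}$.
Choose interior points $z$ and $q$ of $[yq']$, in the order $y,z,q,q'$, with $z\in E(\mathbb B)$.
Then $z=\alpha(s_1)$ for a gradient curve $\alpha$ of $\psi$ that starts in $j(\mathbb B)\subseteq\{d_x<d_y\}$.
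Let $s_0$ be the least time with $\alpha([s_0,s_1])\subseteq[yz]$.
We have $s_0>0$, and $\alpha(s_0)\ne y$ because the flow fixes $y$.

Near $\alpha(s_0)$ we have $\psi=\frac12d_y^2$, and $d_y$ and $d_q$ are bounded away from zero.
Consider the excess $\mathcal E=d_y+d_q-d(y,q)\ge0$.
At a point $w$ near $\alpha(s_0)$, let $\vartheta$ be the angle at $w$ in the hyperbolic comparison triangle for $ywq$.
The hyperbolic law of cosines gives
\[1+\cos\vartheta=\frac{\cosh(d_y+d_q)-\cosh d(y,q)}{\sinh d_y\,\sinh d_q}\le c\,\mathcal E\]
for a constant $c$.
By angle comparison, the derivative of $d_y$ in the direction $\dir wq$ is at least $-\cos\vartheta$.
Hence $1-c\,\mathcal E\le|\nabla d_y|\le1$.
Along $\alpha$, the function $d_y$ increases at the rate $d_y|\nabla d_y|^2$, while $d_q$ decreases at a rate of at most the speed $d_y|\nabla d_y|$.
Therefore
\[(\mathcal E\circ\alpha)'\ge-d_y|\nabla d_y|\big(1-|\nabla d_y|\big)\ge-cD\,(\mathcal E\circ\alpha)\]
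almost everywhere near $s_0$.
So $e^{cDs}\mathcal E(\alpha(s))$ is nonnegative and nondecreasing near $s_0$, and it vanishes at $s_0$.
It must then vanish for $s$ slightly less than $s_0$.
For these $s$, the point $\alpha(s)$ lies on a geodesic from $y$ to $q$, and this geodesic is unique by (A1).
Since $d_y(\alpha(s))\le d_y(\alpha(s_0))$, we get $\alpha(s)\in[yz]$.
This contradicts the choice of $s_0$.
\end{proof}

\section{Proof of the velocity lemma}\label{app:velocity}

\begin{proof}[Proof of Lemma~\ref{lem:velocity}]
We first claim that, along a subsequence, the spaces $T_{x_i}$ can be identified isometrically with $T_x$ so that
\begin{equation}\label{eq:directions}
\dir{x_i}{q_i}\to\dir xq\qquad\text{whenever $q_i\to q$ and $(x,q)$ is simple.}
\end{equation}
By (A1), there is a countable set of points $a$, each forming a simple pair with $x$, whose directions $\dir xa$ are distinct and dense in the unit sphere of $T_x$.
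Identify each $T_{x_i}$ with $T_x$ by any linear isometry, and pass to a subsequence along which each $\dir{x_i}a$ converges, say to $J(\dir xa)$.
The geodesics $[x_ia]$ converge to $[xa]$, so lower semicontinuity of angles shows that $J$ does not decrease angles.
Taking cluster values extends $J$ to a self-map of the unit sphere that does not decrease angles.
This map must be an isometry, and after changing the identifications we may assume that it is the identity.

Now let $q_i\to q$ with $(x,q)$ simple, and let $\zeta$ be a cluster point of $\dir{x_i}{q_i}$.
Lower semicontinuity gives $\angle(\zeta,\xi)\ge\angle(\dir xq,\xi)$ for all $\xi=\dir xa$, and hence for all unit vectors $\xi$.
Taking $\xi=-\dir xq$ gives $\zeta=\dir xq$.
This proves~\eqref{eq:directions}.

Identify the spaces $T_{y_i}$ with $T_x$ in the same way.
Pass to a further subsequence along which $t_i^{-1}\log_{x_i}y_i\to v$ and $t_i^{-1}\log_{y_i}x_i\to v'$.
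Then $|v|\le3$.
Let $q_i\to q$ with $(x,q)$ simple.
Applying (A2) at $y_i$ and at $x_i$, and using~\eqref{eq:directions}, gives
\[\langle v',\dir xq\rangle\le\liminf_i\frac{d(q_i,y_i)-d(q_i,x_i)}{t_i}\le\limsup_i\frac{d(q_i,y_i)-d(q_i,x_i)}{t_i}\le-\langle v,\dir xq\rangle.\]
In particular $\langle v+v',\xi\rangle\le0$ for a dense set of unit vectors $\xi$, so $v'=-v$.
The two ends of the display are therefore equal, and $v$ is a velocity.
\end{proof}

\end{document}
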